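\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bD}{\mathbf D}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\I}{\mathcal I_h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Data assimilation for the 3D BFeD model]
{A short proof of convergence of continuous data assimilation for the
three-dimensional Brinkman-Forchheimer-extended Darcy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markowich, Titi and Trabelsi proved that nudging recovers the solutions of the
three-dimensional Brinkman-Forchheimer-extended Darcy model at an exponential
rate. We give a short, self-contained proof, which includes the existence and
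uniqueness of the solutions involved. The main point is that completing a
square in the feedback term bounds the assimilated solution in $H^1$,
uniformly in the nudging parameter. Convergence in $H^1$ then follows from one
application of Gronwall's inequality, for both types of interpolants and the
whole range of exponents at once. The original restriction on the size of the
initial data is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Slow flow through a porous medium obeys Darcy's law, by which the velocity is
proportional to the pressure gradient. Faster flow calls for a model that also
accounts for viscosity, inertia and a superlinear drag. One such model is the
Brinkman-Forchheimer-extended Darcy (BFeD) system
\begin{equation}\label{ref}
\left\lbrace
\begin{aligned}
&\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p
 +a|u|^{2\alpha}u+b|u|^{2\beta}u=f,\\
&\nabla\cdot u=0,\quad u|_{t=0}=u_0,
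\end{aligned}\right.
\end{equation}
which we consider on $\Omega=[0,L]^3$ with periodic boundary conditions.
Throughout,
\[
\nu>0,\qquad a>0,\qquad b\in\mathbb R,\qquad \alpha>1,\qquad 0\le\beta<\alpha .
\]

Suppose that $u_0$ is unknown, and that only an interpolant $\I(u)$ of
measurements at resolution $h$ is available. The algorithm of Azouani, Olson
and Titi \cite{AOT} chooses a nudging parameter $\mu\ge0$ and any $v_0$, and
solves
\begin{equation}\label{nudged}
\left\lbrace
\begin{aligned}
&\partial_t v-\nu\Delta v+(v\cdot\nabla)v+\nabla q
 +a|v|^{2\alpha}v+b|v|^{2\beta}v=f-\mu\,\I(v-u),\\
&\nabla\cdot v=0,\quad v|_{t=0}=v_0,
\end{aligned}\right.
\end{equation}
again with periodic boundary conditions. Here $\I:H^2(\Omega)\to L^2(\Omega)$
is linear and
\begin{equation}\label{interp}
\|\psi-\I\psi\|_2^2\le c_0h^2\|\nabla\psi\|_2^2+c_1h^4\|\Delta\psi\|_2^2 .
\end{equation}
Interpolants of the first type, such as low Fourier modes and local averages,
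have $c_1=0$. Those of the second type, such as nodal values, have $c_1>0$. We
always assume
\begin{equation}\label{res}
2\mu c_0h^2\le\nu,\qquad 4\mu\sqrt{c_1}\,h^2\le\nu .
\end{equation}

Markowich, Titi and Trabelsi \cite[Theorems 1.6 and 1.7]{MTT} proved that
$v-u$ decays exponentially when $\mu$ is large. The decay is in $L^2$ for the
first type, and in $H^1$ for both types if $\alpha<2$ and the initial data lie
in a prescribed ball. Their bound for $\|v\|_{H^1}$ grows with $\mu$, so it
cannot be used in choosing $\mu$. They get around this by a continuation
argument and a generalized Gronwall lemma, carried out four times: for each
type of interpolant, and for $\alpha\le\frac32$ and $\alpha>\frac32$. The
closest later work is by Albanez and Benvenutti \cite{AB}, who take $b=0$ and
allow errors in $a$ and $\alpha$. They treat the two types together, but their
$H^1$ theorem also makes $\mu$ depend on a bound for the initial data. Kinra
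\cite{Kinra} proves $L^2$ convergence for a stochastic version of the model.
The abstract theory of \cite{DHPZ} concerns the first type, and reference
solutions that are square integrable over $(0,\infty)$.

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $\ip\cdot\cdot$ for
the scalar product of $L^2(\Omega)$. Let $\bH$, $\bV$, $\bD$ be the spaces of
periodic divergence-free fields in $L^2$, $H^1$, $H^2$, with no condition on
the mean. Put $A=I-\Delta$ and $\|z\|_{H^1}^2=\|z\|_2^2+\|\nabla z\|_2^2$. Then
$\ip w{Az}$ is the scalar product of $H^1$, and $\|Az\|_2$ dominates both
$\|\Delta z\|_2$ and $\|z\|_{H^1}$. We use the Sobolev and Agmon inequalities
in the form
\begin{equation}\label{sob}
\|z\|_6\le C\|z\|_{H^1},\qquad
\|z\|_\infty+\|\nabla z\|_3\le C\|z\|_{H^1}^{1/2}\|Az\|_2^{1/2}.
\end{equation}
The force $f$ belongs to $L^\infty(\Rp;\bH)$, where $\Rp=[0,\infty)$, and has
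norm $\|f\|_{\infty,2}$. By \emph{the parameters} we mean
$\nu,a,b,\alpha,\beta,L$ and $\|f\|_{\infty,2}$. Constants denoted by $C$
depend only on the parameters, and $C_R$ may also depend on $R$. Neither
depends on $\mu$, $h$ or the initial data. With $r=2\alpha+2$, a \emph{strong
solution} is a field in
\[
C(\Rp;\bV)\cap L^2_{\rm loc}(\Rp;\bD)\cap L^r_{\rm loc}(\Rp;L^r(\Omega))
\]
that takes the initial value and satisfies the equation against
divergence-free test functions. Our first statement supplies the solutions.

\begin{thm}\label{wp}
Let $u_0,v_0\in\bV$. Then \eqref{ref} and \eqref{nudged} have global strong
solutions $u$ and $v$, which are bounded in $\bV$ and satisfy
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\big(\|u(t)\|_{H^1}^2+\|v(t)\|_{H^1}^2\big)\le C .
\end{equation}
The solution $u$ is unique and depends continuously on $u_0$ in $\bV$, locally
uniformly in time. The same holds for $v$ and $v_0$ if $c_1=0$ or
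$\alpha\le2$. If either solution starts in $L^r(\Omega)$, which is automatic
for $\alpha\le2$, then it lies in $L^\infty_{\rm loc}(\Rp;L^r(\Omega))$ and its
time derivative lies in $L^2_{\rm loc}(\Rp;\bH)$.
\end{thm}

To state the convergence theorem, let $b^-=\max\{-b,0\}$ and
\[
\lambda=\max_{s\ge0}\Big\{\frac{s^2}{\nu}+(2\beta+1)\,b^-s^{2\beta}
-a\,s^{2\alpha}\Big\}.
\]
This number is finite because $\alpha>\max\{1,\beta\}$.

\begin{thm}\label{main}
Let $u_0,v_0\in\bV$ be arbitrary, and let $u,v$ be the strong solutions of
\eqref{ref} and \eqref{nudged}.
\begin{enumerate}
\item[(i)] Let $c_1=0$ and $\gamma:=\mu-2\lambda>0$. Then
$\|v(t)-u(t)\|_2^2\le e^{-\gamma t}\|v_0-u_0\|_2^2$. If moreover $\alpha\le2$,
then $\|v(t)-u(t)\|_{H^1}^2=O(e^{-\gamma t})$ as $t\to\infty$.
\item[(ii)] Let $\alpha<2$. There is a number $\mu_*$, depending only on the
parameters, such that for $\mu\ge\mu_*$ and an interpolant of either type,
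$\|v(t)-u(t)\|_{H^1}^2=O(e^{-\mu t/2})$ as $t\to\infty$.
\end{enumerate}
\end{thm}

Together these theorems give the data assimilation results of
\cite[Theorems 1.5--1.7]{MTT}, with no restriction on the size of the data.
Condition \eqref{res} is the resolution condition of \cite{MTT} for the first
type, and is weaker than their condition
$15\mu\max\{c_0,\sqrt{c_1}\}h^2\le\nu$ for the second. Remark \ref{thr} shows
that the convergence in (i) also holds under their explicit lower bound on
$\mu$. For the second type, $\mu_*$ takes the place of their data-dependent
threshold; we do not compare the numerical values.

The proof of (ii) runs as follows. Tested against $Av$, the feedback has the
principal part
\[
-2\mu\ip{v-u}{Av}=\mu\|u\|_{H^1}^2-\mu\|v\|_{H^1}^2-\mu\|v-u\|_{H^1}^2 .
\]
The last term absorbs the part of the interpolation error that is of order
$\mu$. The first two carry the same factor $\mu$, which therefore drops out of
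the resulting bound for $\|v\|_{H^1}$. The time averages of $\|Av\|_2^2$ are
only $O(\mu)$, but they enter the error estimate with the power $\alpha/2<1$.
So the nudging, of strength $\mu$, competes against a growth rate
$O(\mu^{\alpha/2})$, and wins when $\mu$ is large.

Several ingredients are known. The absorption of the convective term by the
drag appears in \cite{KZ,MTT,HR,GM}, and the resulting $L^2$ argument, with a
threshold independent of $u$, is that of \cite{AB,Kinra}. Bounds for a nudged
solution in which $\mu$ cancels have been used for the Navier-Stokes equations
in \cite{FJKT,BP}. What we add is the bound \eqref{absorb} for both types of
interpolants, and the comparison of $\mu$ with $\mu^{\alpha/2}$ that replaces
the continuation argument. No result of these papers is used below.

\section{Proof of Theorem \ref{wp}}

\subsection{The nonlinear and feedback terms}
Put $F(\xi)=a|\xi|^{2\alpha}\xi+b|\xi|^{2\beta}\xi$ and
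$N(z)=(z\cdot\nabla)z+F(z)$. Everything we need about $N$ comes from its
linearization
\[
N'(z)w=(z\cdot\nabla)w+(w\cdot\nabla)z+F'(z)w .
\]

\begin{lem}\label{lin}
For $z\in\bD$ and $w\in\bV$,
\begin{equation}\label{lower}
\ip{N'(z)w}{w}\ge-\frac\nu4\|\nabla w\|_2^2-\lambda\|w\|_2^2 .
\end{equation}
If $\alpha\le2$ and $\|z\|_{H^1}\le R$, then also
\begin{equation}\label{upper}
\|N'(z)w\|_2^2\le C_R\big(1+\|Az\|_2^2\big)^{\alpha/2}\|w\|_{H^1}^2 .
\end{equation}
\end{lem}

\begin{proof}
For $\sigma\ge0$, the Jacobian of $|\xi|^{2\sigma}\xi$ is symmetric, with
eigenvalues $|\xi|^{2\sigma}$ and $(2\sigma+1)|\xi|^{2\sigma}$. Hence
$F'(\xi)\ge(|\xi|^2/\nu-\lambda)I$ and $|F'(\xi)|\le C(1+|\xi|^{2\alpha})$.
Now \eqref{lower} follows from $\ip{(z\cdot\nabla)w}w=0$ and
\[
\ip{(w\cdot\nabla)z}w=-\ip{(w\cdot\nabla)w}z
\ge-\frac\nu4\|\nabla w\|_2^2-\frac1\nu\int_\Omega|z|^2|w|^2\,dx .
\]
By H\"older's inequality and \eqref{sob},
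\begin{align*}
\|N'(z)w\|_2
&\le\|z\|_\infty\|\nabla w\|_2
 +C\big(\|\nabla z\|_3+1+\|z\|_6^2\|z\|_\infty^{2\alpha-2}\big)\|w\|_6\\
&\le C_R\big(1+\|Az\|_2^{1/2}+\|Az\|_2^{\alpha-1}\big)\|w\|_{H^1}.
\end{align*}
Both exponents are at most $\alpha/2$, which gives \eqref{upper}.
\end{proof}

\begin{lem}
There is $M>0$, depending only on the parameters, such that for all
$z,w\in\bD$ and almost every $t$,
\begin{align}
2\ip{f+\nu\Delta z-N(z)}{Az}&\le M-\nu\|Az\|_2^2,\label{diss}\\
-2\mu\ip{\I w}{Az}&\le\mu\|z-w\|_{H^1}^2-\mu\|z\|_{H^1}^2
+\frac\nu2\|Az\|_2^2+\frac\nu8\|Aw\|_2^2 .\label{feed}
\end{align}
\end{lem}

\begin{proof}
Since $\partial_jN(z)=N'(z)\partial_jz$, summing \eqref{lower} over
$w=\partial_jz$ gives
\[
\ip{N(z)}{-\Delta z}\ge-\frac\nu4\|\Delta z\|_2^2-\lambda\|\nabla z\|_2^2 .
\]
Also $\ip{N(z)}z=\ip{F(z)}z$, $\ip{\Delta z}{Az}=\|z\|_{H^1}^2-\|Az\|_2^2$ and
$\|z\|_{H^1}^2\le\|z\|_2\|Az\|_2$. So the left side of \eqref{diss} is at most
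\begin{multline*}
-\frac{3\nu}2\|Az\|_2^2+2\big(\|f\|_2+(\nu+\lambda)\|z\|_2\big)\|Az\|_2
-2\ip{F(z)}z\\
\le-\nu\|Az\|_2^2+\frac4\nu\|f\|_{\infty,2}^2
+\int_\Omega\Big(\frac4\nu(\nu+\lambda)^2|z|^2-2F(z)\cdot z\Big)dx .
\end{multline*}
The integrand is bounded above by a constant, and \eqref{diss} follows. Next,
Young's inequality, \eqref{interp} and \eqref{res} give
\begin{align*}
2\mu\ip{w-\I w}{Az}&\le\frac\nu2\|Az\|_2^2+\frac{2\mu^2}\nu\|w-\I w\|_2^2\\
&\le\frac\nu2\|Az\|_2^2+\mu\|w\|_{H^1}^2+\frac\nu8\|Aw\|_2^2 .
\end{align*}
Subtract $2\mu\ip w{Az}$ and complete the square to obtain \eqref{feed}.
\end{proof}

\subsection{Uniform estimates}\label{unif}
The following computation is justified in Section \ref{exist}. Set
\[
Y=\|u\|_{H^1}^2+\|v\|_{H^1}^2,\qquad Z=\|Au\|_2^2+\|Av\|_2^2 .
\]
Testing \eqref{ref} with $2Au$ and using \eqref{diss}, we get
\begin{equation}\label{ubound}
\ddt\|u\|_{H^1}^2+\nu\|Au\|_2^2\le M .
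\end{equation}
Now test \eqref{nudged} with $2Av$, and use \eqref{diss} and \eqref{feed} with
$z=v$ and $w=v-u$. Since $\|Aw\|_2^2\le2Z$,
\[
\ddt\|v\|_{H^1}^2+\mu\|v\|_{H^1}^2+\frac\nu2\|Av\|_2^2
\le M+\mu\|u\|_{H^1}^2+\frac\nu4Z .
\]
Adding \eqref{ubound} yields the key inequality
\begin{equation}\label{key}
Y'+\mu Y+\frac\nu4Z\le2M+2\mu\|u\|_{H^1}^2 .
\end{equation}
By \eqref{ubound}, $\|u(t)\|_{H^1}^2\le e^{-\nu t}\|u_0\|_{H^1}^2+M/\nu$. As
$Z\ge Y$, it follows from \eqref{key} that $Y$ is bounded in terms of $Y(0)$,
that $Z$ is locally integrable, and that
\[
\limsup_{t\to\infty}Y(t)\le\frac{2M+2\mu M/\nu}{\mu+\nu/4}\le\frac{8M}\nu .
\]
This is \eqref{absorb}. Choose $t_0$ so that $Y\le9M/\nu$ on $[t_0,\infty)$.
Integrating \eqref{key} over a unit interval, we conclude that
\begin{equation}\label{late}
Y(s)\le C,\qquad\int_s^{s+1}(1+Z)\,dt\le C(1+\mu)
\qquad\text{for all } s\ge t_0 .
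\end{equation}

\subsection{Existence of solutions}\label{exist}
This is a routine Galerkin argument, based on three classical facts. Let $J$
be a bounded interval. A sequence bounded in $L^2(J;\bD)\cap H^1(J;\bH)$ is
precompact in $L^2(J;\bV)$ (Aubin-Lions). Every $z$ in that space belongs to
$C(\overline J;\bV)$, and $\|z\|_{H^1}^2$ is absolutely continuous with
derivative $2\ip{\partial_tz}{Az}$ (Lions-Magenes). For these two facts see
\cite[Chapter III]{Temam}. Finally, let $P_m$ be the orthogonal projection of
$L^2$ onto the divergence-free trigonometric polynomials with wave numbers
$\max_j|k_j|\le m$. Then $P_mz\to z$ in $L^r$ for every $z\in\bH\cap L^r$
(M.~Riesz; see \cite{Gra}).

Let $(u_m,v_m)$ solve the coupled system \eqref{ref}, \eqref{nudged} projected
by $P_m$, with data $(P_mu_0,P_mv_0)$. Since $P_m$ commutes with $A$,
Section \ref{unif} applies to this pair. It is therefore global, and bounded
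in $L^\infty(\Rp;\bV)\cap L^2(0,T;\bD)$ for every $T$, uniformly in $m$. Each
of $z=u_m,v_m$ satisfies
\[
\partial_tz-\nu\Delta z+P_mF(z)=P_mg,
\]
where $g$ collects the force, the convective term and the feedback. By
\eqref{interp} and \eqref{sob}, $g$ is bounded in $L^2(0,T;L^2)$. Testing with
$z$ bounds $z$ in $L^r(0,T;L^r)$. Testing with $2\partial_tz$ gives
\[
\|\partial_tz\|_2^2+E'\le\|g\|_2^2,\qquad
E=\nu\|\nabla z\|_2^2+\frac a{\alpha+1}\|z\|_r^r
+\frac b{\beta+1}\|z\|_{2\beta+2}^{2\beta+2}.
\]
Here $E\ge\frac ar\|z\|_r^r-C$, and $E$ is bounded in $L^1(0,T)$. Multiplying
by $t$ and integrating, we bound $\sqrt t\,\partial_tz$ in $L^2(0,T;\bH)$. If
the initial datum is in $L^r$, then $E(0)$ is bounded and no weight is needed.
This gives the bounds in the last sentence of Theorem \ref{wp}.

By compactness, a subsequence converges to a pair $(u,v)$ almost everywhere,
strongly in $L^2(0,T;\bV)$, and weakly in $L^2(0,T;\bD)\cap L^r(0,T;L^r)$, for
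every $T$. The convective terms then converge in $L^1$, the drag terms weakly
in $L^{r/(r-1)}$, and the feedback weakly in $L^2$. Thus $(u,v)$ solves
\eqref{ref}, \eqref{nudged} and takes its initial value weakly in
$\bV\times\bV$. It takes it strongly, because the bound $Y(t)\le Y(0)+ct$
given by \eqref{key}, with $c$ independent of $m$, passes to the limit. For
$t>0$ the Lions-Magenes lemma applies. So $u$ and $v$ are continuous in $\bV$,
and Section \ref{unif} is valid for them as well.

\subsection{Continuous dependence on the initial data and uniqueness}
Let $v_1,v_2$ be strong solutions of \eqref{nudged} with the same $u$. Taking
$\mu=0$ covers \eqref{ref}. The difference $w=v_1-v_2$ satisfies, up to a
gradient,
\begin{equation}\label{diff}
\partial_tw-\nu\Delta w+G=-\mu\I w,\qquad
G=N(v_1)-N(v_2)=\int_0^1N'(v_2+sw)w\,ds .
\end{equation}

Suppose first that $c_1=0$. Then
\[
-2\mu\ip{\I w}w\le-\mu\|w\|_2^2+\mu\|w-\I w\|_2^2
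\le-\mu\|w\|_2^2+\frac\nu2\|\nabla w\|_2^2 .
\]
Test \eqref{diff} with $2P_mw$ and let $m\to\infty$. By \eqref{lower},
\begin{equation}\label{L2}
\ddt\|w\|_2^2+\frac{3\nu}2\|\nabla w\|_2^2+\mu\|w\|_2^2\le-2\ip Gw
\le\frac\nu2\|\nabla w\|_2^2+2\lambda\|w\|_2^2 .
\end{equation}

Suppose next that $\alpha\le2$, with $c_1$ arbitrary. By \eqref{upper}, $G$
and hence $\partial_tw$ lie in $L^2_{\rm loc}(\Rp;L^2)$, so we may test
\eqref{diff} with $2Aw$. Use \eqref{feed} with $z=w$, together with
$2|\ip G{Aw}|\le\nu\|Aw\|_2^2+\|G\|_2^2/\nu$. The terms in $\|Aw\|_2^2$ add up
to $(-2+\frac58+1)\nu\|Aw\|_2^2\le0$. Hence, by \eqref{upper}, whenever
$\|v_1\|_{H^1},\|v_2\|_{H^1}\le R$,
\begin{equation}\label{H1}
\begin{aligned}
\ddt\|w\|_{H^1}^2+\mu\|w\|_{H^1}^2
&\le2\nu\|w\|_{H^1}^2+\frac1\nu\|G\|_2^2\\
&\le C_R\big(1+\|Av_1\|_2^2+\|Av_2\|_2^2\big)^{\alpha/2}\|w\|_{H^1}^2 .
\end{aligned}
\end{equation}

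In both cases Gronwall's inequality gives uniqueness. For $\alpha\le2$,
\eqref{H1} and the bounds of Section \ref{unif} also give continuous
dependence in $\bV$.

For $c_1=0$ and $\alpha>2$ we obtain it by the familiar energy method (compare
\cite{Ball}). If $v^n(0)\to v_0$ in $\bV$, then \eqref{L2} gives $v^n\to v$ in
$C([0,T];\bH)\cap L^2(0,T;\bV)$ for every $T$. By \eqref{key}, the functions
$\|u\|_{H^1}^2+\|v^n\|_{H^1}^2-ct$ are nonincreasing for some $c$ independent
of $n$. They converge to a continuous function, at $t=0$ and in
$L^1_{\rm loc}$, and therefore locally uniformly. So if $t_n\to t$, then
$v^n(t_n)\to v(t)$ weakly in $\bV$ with convergence of norms, hence strongly.
This completes the proof of Theorem \ref{wp}. \qed

\section{Proof of Theorem \ref{main}}

The reference solution $u$ is itself a solution of \eqref{nudged}. We may
therefore take $v_1=v$, $v_2=u$ and $w=v-u$ in \eqref{L2} and \eqref{H1}.

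\subsection{Convergence in $L^2$ norm}
Let $c_1=0$ and $\gamma=\mu-2\lambda>0$. By \eqref{L2},
$\|w(t)\|_2^2\le e^{-\gamma t}\|w(0)\|_2^2$, which is the first assertion of
(i). Integrating \eqref{L2} over $[t-1,t]$, we also get
\begin{equation}\label{avg}
\int_{t-1}^t\|w(s)\|_{H^1}^2\,ds=O(e^{-\gamma t}).
\end{equation}

\subsection{Convergence in $H^1$ norm}
Let $\alpha\le2$ and $t_0\le s\le t\le s+1$. By \eqref{late}, inequality
\eqref{H1} holds on $[s,t]$ with $R$ depending only on the parameters, and
Jensen's inequality gives $\int_s^t(1+Z)^{\alpha/2}\le C(1+\mu)^{\alpha/2}$.
So Gronwall's inequality yields
\begin{equation}\label{step}
\|w(t)\|_{H^1}^2\le
\exp\big(C_*(1+\mu)^{\alpha/2}-\mu(t-s)\big)\,\|w(s)\|_{H^1}^2,
\end{equation}
where $C_*$ depends only on the parameters. Averaging \eqref{step} over
$s\in[t-1,t]$ and using \eqref{avg} proves the second assertion of (i).

If $\alpha<2$, put $\mu_*=\max\{1,(4C_*)^{2/(2-\alpha)}\}$. For $\mu\ge\mu_*$
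we have $C_*(1+\mu)^{\alpha/2}\le\mu/2$. By \eqref{step}, $\|w\|_{H^1}^2$ then
shrinks by the factor $e^{-\mu/2}$ in each unit of time, and
\[
\|w(t)\|_{H^1}^2\le e^{-\mu(t-t_0-1)/2}\,\|w(t_0)\|_{H^1}^2
\qquad\text{for all } t\ge t_0 .
\]
This proves (ii). \qed

\begin{remark}\label{thr}
The explicit threshold of \cite[Theorem 1.6]{MTT} is recovered by estimating
$\ip Gw$ as is done there. Let $K$ bound $\|\nabla u(t)\|_2$ for large $t$.
Let $\kappa_1$ be the constant in Ladyzhenskaya's inequality
$\|w\|_4\le\kappa_1\|w\|_2^{1/4}\|w\|_{H^1}^{3/4}$, and let
$\kappa_0,\tilde\kappa_0>0$ satisfy
\begin{align*}
(|\xi|^{2\alpha}\xi-|\eta|^{2\alpha}\eta)\cdot(\xi-\eta)
&\ge\kappa_0(|\xi|+|\eta|)^{2\alpha}|\xi-\eta|^2,\\
\big||\xi|^{2\beta}\xi-|\eta|^{2\beta}\eta\big|
&\le\tilde\kappa_0(|\xi|+|\eta|)^{2\beta}|\xi-\eta| .
\end{align*}
We have $\ip Gw=\ip{(w\cdot\nabla)u}w+\ip{F(v)-F(u)}w$, and for large $t$,
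\begin{align*}
-\ip{(w\cdot\nabla)u}w&\le K\|w\|_4^2
\le\frac\nu2\|w\|_{H^1}^2+\frac{\kappa_1^8K^4}{\nu^3}\|w\|_2^2,\\
-\ip{F(v)-F(u)}w&\le\max_{s\ge0}
\{\tilde\kappa_0b^-s^\beta-a\kappa_0s^\alpha\}\,\|w\|_2^2 .
\end{align*}
So the right side of \eqref{L2} may be replaced by
$\nu\|\nabla w\|_2^2+2\lambda_K\|w\|_2^2$, where
\[
\lambda_K=\frac\nu2+\frac{\kappa_1^8K^4}{\nu^3}
+\Big[\frac{(\tilde\kappa_0b^-)^\alpha}{(a\kappa_0)^\beta}\Big]^{\frac1{\alpha-\beta}}.
\]
The argument above then gives both convergence statements of (i), at the rate
$\mu-2\lambda_K$, whenever $\mu>2\lambda_K$. The condition in \cite{MTT} has
the same form with larger numerical factors, so it implies $\mu>2\lambda_K$.
\end{remark}

\end{document}
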